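# Cyclic subsets of regular graphs at and above the Dirac threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draganić, Keevash and Müyesser proved that, for large $n$, an $(n+1)$-regular graph on $2n$ vertices with the fewest cyclic subsets is $K_{n-1,n+1}$ with some 2-factor added. We strengthen this in three ways. We prove an exact structure theorem for $d$-regular graphs on $N$ vertices for every $N/2\le d\le(1-\varepsilon)N$. We determine the unique optimal 2-factor, which consists of triangles with at most one exception, rather than the suggested 4-cycles. Finally, we find the sharp constant for every sampling probability $p$ and show that there is a phase transition at $p=0.1853\ldots$

## 1. Introduction

A set $S\subseteq V(G)$ is *cyclic* if $G[S]$ has a Hamilton cycle. Let $\operatorname{Cyc}(G)$ be the number of cyclic sets. Let $h(G,p)$ be the probability that $S$ is cyclic when it contains each vertex independently with probability $p$.

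### Previous results

Answering a question of Erdős and Faudree, Draganić, Keevash and Müyesser [4] proved the following for large $n$. Among $(n+1)$-regular graphs on $2n$ vertices, $\operatorname{Cyc}$ is minimised by $K_{n-1,n+1}$ with a 2-factor added to the larger side. They left open which 2-factor is optimal, and suggested a $C_4$-factor. They also asked about other degrees and other values of $p$, and suggested that there may be a phase transition in $p$.

Liu, Niu, Wang and Yan [7] treated $d$-regular graphs on $N$ vertices with $\varepsilon N\le d<N/2$. They proved $\operatorname{Cyc}(G)\ge(j-o(1))2^{N/j}$, where $j=\lfloor N/(d+1)\rfloor$. For $d=N/2$ they proved $\operatorname{Cyc}(G)\ge2^{(1-o(1))N}$. Analogues for tournaments and clique factors appear in [6] and [9]. To my knowledge these are the best previous results.

### New results

Throughout, $G$ is $d$-regular on a set $V$ of $N$ vertices, so $dN$ is even. Put
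$$m=N-d,\qquad r=d-m=2d-N.$$
An independent set has at most $m$ vertices. Call it *full* if it has exactly $m$. A full set is a $K_m$-component of the complement of $G$, and every component of the complement has at least $m$ vertices. So the number of full sets is at most
$$K=\begin{cases}N/m&\text{if }m\mid N,\\ \lfloor N/m\rfloor-1&\text{otherwise.}\end{cases}$$
Put $R=N-Km$ and $\Lambda(x)=\sum_{0\le i<x}\binom Ni$.

**Theorem 1.** Fix $\varepsilon>0$. Let $N$ be large and $N/2\le d\le(1-\varepsilon)N$. Every graph $G$ minimising $\operatorname{Cyc}$ among $d$-regular graphs on $N$ vertices has exactly $K$ full sets, and
$$2^N-\operatorname{Cyc}(G)=\bigl(1+N^{-\omega(1)}\bigr)\bigl(K\Lambda(m)+2\Lambda(\lfloor R/2\rfloor)\bigr).$$

The main theorem of [4] is the case $r=2$. When $m\mid N$, the unique minimiser is the complete multipartite graph with parts of size $m$. In particular, for large $n$ every $n$-regular graph on $2n$ vertices satisfies
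$$\operatorname{Cyc}(G)\ge\binom{2n}{n}-n^2-1,$$
with equality only for $K_{n,n}$. This makes the boundary result of [7] exact.

**Theorem 2.** For large $n$ there is, up to isomorphism, exactly one $(n+1)$-regular graph on $2n$ vertices minimising $\operatorname{Cyc}$. It is obtained from $K_{n-1,n+1}$ by adding to the larger side the 2-factor that consists of triangles and at most one cycle of length 4 or 5.

Let $\Phi$ be the standard normal distribution function, let $\Psi=1-\Phi$, and let $\kappa_0=\Phi^{-1}(3/4)^2=0.4549\ldots$

**Theorem 3.** Fix $p\in(0,1)$ and an integer $r\ge1$. As $N\to\infty$, the minimum of $h(G,p)$ over $\frac{N+r}2$-regular graphs on $N$ vertices tends to
$$\min\left\{\frac12,\ 2\Phi\left(\sqrt{\frac{rp}{1-p}}\right)-1\right\}.$$
Let $p_r=\kappa_0/(r+\kappa_0)$. For large $N$, every minimiser has a full set if $p>p_r$, and no minimiser has one if $p<p_r$.

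In the Erdős–Faudree setting the transition is at $p_2=0.1853\ldots$ Theorem 1 does not in general identify the graph on the $R$ vertices outside the full sets. Theorem 2 does so for $r=2$.

The proofs do not use the results of [4], but they build on two of its ideas: balancing a nearly bipartite graph with a linear forest, and a product inequality for vertex covers. The main new ingredients are a change of measure, which makes all errors small relative to the possibly exponentially small failure probability, and a sharp fractional product inequality.

## 2. Preliminaries

Write $\Gamma(v)$ for the neighbourhood of $v$ and $X_v=V\setminus\Gamma(v)$. Thus $|X_v|=m$, and every independent set containing $v$ lies in $X_v$. Let $\operatorname{lf}(X)$ be the largest number of edges of a linear forest (a union of disjoint paths) in $G[X]$.

We use Dirac's theorem, the Chernoff and Berry–Esseen bounds, and the following standard results.

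* **Nash-Williams [8].** A 2-connected graph $H$ with $\delta(H)\ge\max\{(|H|+2)/3,\alpha(H)\}$ is Hamiltonian.
* **Local limit theorem.** If $Y$ is a sum of independent Bernoulli variables with variance $\sigma^2\to\infty$, then $\sigma\,\mathbb P(Y=j)=\Phi'((j-\mathbb EY)/\sigma)+o(1)$ uniformly over integers $j$. After a shift, this also covers differences of independent binomials.
* **Efron–Stein** (see [3, Theorem 3.1]). If $Y$ and $Y_v$ are functions of independent variables and $Y_v$ does not depend on the $v$th one, then $\operatorname{Var}Y\le\sum_v\mathbb E(Y-Y_v)^2$.

**Lemma 4.** Let $L\ge1$, and let $(X,Y)$ be a vertex partition of a nonempty graph $H$ with $\bigl||X|-|Y|\bigr|\le L$. Suppose that:

* every vertex has more than $2L$ neighbours on the other side;
* all but at most $L$ vertices of $X$ have at most $L$ non-neighbours in $Y$;
* the larger side spans a linear forest with $\bigl||X|-|Y|\bigr|$ edges.

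Then $H$ is Hamiltonian.

*Proof.* We use a closure argument in the style of [2]. Name the sides $P,Q$ with $|P|\ge|Q|$, and delete all edges inside $Q$.

Let $x\in P$ and $y\in Q$ be non-adjacent, with $\deg(x,Q)+\deg(y,P)>|P|$. We claim that adding $xy$ does not affect Hamiltonicity. Indeed, let $x=v_1,\dots,v_j=y$ be a Hamilton path. The predecessors of the neighbours of $x$ in $Q$ all lie in $P$, so one of them, $v_i$, is adjacent to $y$. Then $v_1\dots v_iv_jv_{j-1}\dots v_{i+1}v_1$ is a Hamilton cycle.

The degree condition holds whenever $x$ or $y$ has at most $L$ non-neighbours on the other side. So we may add all cross edges at the non-exceptional vertices of $X$. Every vertex of $Y$ then has at most $L$ non-neighbours in $X$, so we may add all remaining cross edges. The linear forest partitions $P$ into $|Q|$ paths. Alternating these with the vertices of $Q$ gives a Hamilton cycle. ∎

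**Lemma 5.** If $d\ge N/2$ and $N$ is large, any two non-adjacent vertices of $G$ are joined by at least $\sqrt N/8$ internally disjoint paths of length at most 5.

*Proof.* Let $W\subseteq V$ have size $w\le\sqrt N/2$. Suppose that $G-W$ splits into nonempty sets $X,Y$ with no edges between them. Both have size at least $N/2-w$, so their sizes differ by at most $w$. Counting edges to $W$,
$$dw\ge|X|(d+1-|X|)+|Y|(d+1-|Y|)\ge(d+1)(N-w)-\tfrac12\bigl((N-w)^2+w^2\bigr).$$
As $d\ge N/2$, this gives $w^2\ge N-w$, a contradiction.

So $G-W$ is connected. Its minimum degree exceeds $N/3$, so it has no three disjoint neighbourhoods, and its diameter is at most 5. Now choose the paths greedily. ∎

**Lemma 6.** For $N/2\le d<N$ with $dN$ even, some $d$-regular graph on $N$ vertices has $K$ full sets and two further independent sets of size $\lfloor R/2\rfloor$, all pairwise disjoint.

*Proof.* This is clear if $R=0$. Otherwise $m<R<2m$. Take an $(R-m)$-regular bipartite graph with both sides of size $\lfloor R/2\rfloor\ge R-m$.

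Suppose $R$ is odd. The number $R(m-1)=N(N-1)-dN-Km(m-1)$ is even, so $R-m$ is even. Delete a matching of $(R-m)/2$ edges and join its vertices to one new vertex.

In either case we have an $(R-m)$-regular graph on $R$ vertices. Join it completely to a complete $K$-partite graph with parts of size $m$. ∎

## 3. Reduction to nearly full sets

Fix $p\in(0,1)$ and $\varepsilon>0$. Let $N$ be large and $N/2\le d\le(1-\varepsilon)N$. Implied constants, and positive constants $c$ that may change from line to line, depend only on $p$ and $\varepsilon$.

Let $S$ be the $p$-random subset of $V$, and put $f(G)=1-h(G,p)$. For $X\subseteq V$ let
$$D_X=|S\cap X|-|S\setminus X|.$$
Its variance is $\sigma^2=Np(1-p)$. Let $q_a=\mathbb P(D_X>0)$ for $|X|=m-a$, and put $q=q_0$. Let $Z$ have the distribution of $D_X$ for $|X|=m$, so that $\mathbb EZ=-pr$. A quantity is *negligible* if it is at most $N^{-\omega(1)}q$.

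If $X$ is independent and $D_X>0$, then $S$ is not cyclic. For disjoint sets $X$ these events are disjoint. Hence
$$f(G)\ge\sum_{X\in\mathcal X}\mathbb P(D_X>0)\quad\text{for every family $\mathcal X$ of disjoint independent sets.}\tag{1}$$

### Blocks

Put
$$t=N^{0.505},\qquad T=N^{0.51},\qquad L=N^{0.55},\qquad\Delta=N^{0.6}.$$
Choose $I_1,\dots,I_s$ greedily: $I_i$ is a maximum independent set of $G-(I_1\cup\dots\cup I_{i-1})$, and we continue as long as this set has size at least $m-T$. Possibly $s=0$, and always $s=O(1)$.

Put $\mu_i=m-|I_i|$. Then $0\le\mu_1\le\dots\le\mu_s\le T$, and the full sets of $G$ are exactly the $I_i$ with $\mu_i=0$. Define the *blocks*
$$B_i=\{v:|\Gamma(v)\cap I_i|\le\Delta\}\supseteq I_i,\qquad a_i=m-|B_i|.$$

Each vertex of $I_i$ has exactly $\mu_i$ non-neighbours outside $I_i$. Therefore $|B_i\setminus I_i|\,(|I_i|-\Delta)\le\mu_i|I_i|$, which gives
$$|B_i\setminus I_i|=\mu_i-a_i\le2\mu_i,\qquad a_i\ge-O(N^{-0.4})\mu_i.\tag{2}$$
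In particular $G[B_i]$ has maximum degree at most $2\Delta$.

The blocks are disjoint, since a vertex $v$ in two of them would have $|X_v|\ge2(m-T-\Delta)>m$. So $I_i$ is a maximum independent set of $G[B_i]$. Consequently
$$G[B_i]\text{ has a matching with at least }(\mu_i-a_i)/2\text{ edges.}\tag{3}$$
For each $i$, fix an $m$-set $B_i^*$ that contains $B_i$ or is contained in it.

### A change of measure

For $z\ge1$ put
$$p_+=\frac{pz}{1-p+pz},\qquad p_-=\frac p{p+(1-p)z}.$$
Choose $z$ so that $mp_+=dp_-$, and call this common value $\lambda$. Then $p_+\ge p\ge p_-\ge\varepsilon p$. Hence $z=O(1)$, $\lambda=\Theta(N)$, and $p_\pm$ are bounded away from 0 and 1. Also $z^2\ge p_+/p_-=d/m$.

For an $m$-set $X$, let $\mathbb P_X$ be the product measure that selects vertices of $X$ with probability $p_+$ and other vertices with probability $p_-$. With $M=\mathbb Ez^Z$, every outcome satisfies
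$$\mathbb P(S)=Mz^{-D_X}\,\mathbb P_X(S).\tag{4}$$
Under $\mathbb P_X$ the variable $D_X$ has mean zero. By the local limit theorem, $\mathbb P_X(D_X=1,\ Y\subseteq S)\ge c/\sqrt N$ for every $Y\subseteq X$ with $|Y|\le2$. Thus, for such $Y$ and all $x\ge0$,
$$\frac{cM}{\sqrt N}\le q\le M,\qquad\mathbb P(Z>x)\le Mz^{-x},\qquad\mathbb P(D_X=1,\ Y\subseteq S)\ge\frac{cq}{\sqrt N}.\tag{5}$$

Fix the following $O(N^2)$ families. Each consists of disjoint sets of at most four vertices.

* For each non-adjacent pair, the interiors of the paths from Lemma 5.
* A maximum matching in each of the graphs $G[X_v]$, $G[B_i]$ and $G-B_i$.
* The singletons of each set $\Gamma(v)\cap I_i$, and those of each set $B_i^*\setminus B_i$.

Let $c_0=(\varepsilon p)^4/2$. Call $S$ *typical* if both of the following hold.

* **(T1)** $\bigl||S|-2\lambda\bigr|\le t$, and $|S\cap\Gamma(v)|\ge\lambda-t$ for all $v\in V$.
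* **(T2)** For each listed family with $j\ge\log^2N$ members, at least $c_0j$ members are contained in $S$.

**Lemma 7.** The probability that $S$ is neither cyclic nor typical is negligible.

*Proof.* If $S$ is not cyclic, then $D_{X_u}\ge0$ for some $u$. This is Dirac's theorem when $|S|\ge3$, and is trivial otherwise.

Under $\mathbb P_{X_u}$, the mean of $|S|$ is $2\lambda$, and each vertex is selected with probability at least $p_-$. By Chernoff bounds, $S$ is atypical with $\mathbb P_{X_u}$-probability $N^{-\omega(1)}$. By (4), the probability in the lemma is at most $N\cdot M\cdot N^{-\omega(1)}$. This is negligible by (5). ∎

Let $F_i$ be the event that $D_{B_i}>\operatorname{lf}(S\cap B_i)$, and put $\varphi_i=\mathbb P(F_i\text{ holds and }S\text{ is typical})$.

**Proposition 8.** Every typical non-cyclic $S$ satisfies some $F_i$. Consequently
$$f(G)\le\sum_{i=1}^s\varphi_i+N^{-\omega(1)}q.$$

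*Proof.* Suppose that $S$ is typical and non-cyclic, and that no $F_i$ holds. By (T1), $|S\cap X_v|\le\lambda+2t$ for all $v$.

*Step 1: some $i$ has $\mu_i=O(t)$ and $D_{B_i}\ge-O(t)$.* By Lemma 5 and (T2), $G[S]$ is 2-connected. By (T1) and Nash-Williams' theorem, it has an independent set $J$ with $|J|>\lambda-t$.

Take $v\in J$. Then $J\subseteq S\cap X_v$, so $G[S\cap X_v]$ has a vertex cover of size at most $3t$. By (T2), the fixed maximum matching of $G[X_v]$ has $O(t)$ edges. Deleting its vertices from $X_v$ leaves an independent set $I$ with
$$|I|\ge m-O(t),\qquad|S\cap I|\ge\lambda-O(t).$$

Since the greedy process stopped, $I$ meets some $I_i$. For the least such $i$ we have $|I_i|\ge|I|$, so $\mu_i=O(t)$. For $w\in I\cap I_i$, both sets lie in $X_w$, so $|I\setminus I_i|\le\mu_i$. Hence $|S\cap B_i|\ge\lambda-O(t)$, as required.

*Step 2: $D_{B_j}<0$ for all $j$.* Consider the partition $(S\cap B_j,\,S\setminus B_j)$.

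* By (T2), every vertex outside $B_j$ has at least $c_0\Delta$ neighbours in $S\cap I_j$.
* Every vertex of $B_j$ has at least $\lambda-t-2\Delta$ neighbours in $S\setminus B_j$.
* All but at most $2T$ vertices of $B_j$ lie in $I_j$, and so have at most $T$ non-neighbours outside $B_j$.

So the first two conditions of Lemma 4 hold. Also $|S\cap B_j|\le\lambda+2t+2T$, so $D_{B_j}\le L$. If $D_{B_j}\ge0$, then Lemma 4 and the failure of $F_j$ would make $S$ cyclic.

*Step 3: a contradiction.* For the index $i$ of Step 1 we now have $-O(t)\le D_{B_i}<0$. Lemma 4 shows that $\operatorname{lf}(S\setminus B_i)=O(t)$. By (T2), a maximum matching of $G-B_i$ has $O(t)$ edges. So $G-B_i$ has an independent set of size at least $d-O(t)$. This forces $r=O(t)$ and $s=2$.

By Step 2, we can partition $S$ into $X\supseteq S\cap B_1$ and $Y\supseteq S\cap B_2$ with $|X|=\lceil|S|/2\rceil$. Vertices of $X$ lie outside $B_2$, and vertices of $Y$ lie outside $B_1$. So every vertex has at least $c_0\Delta$ neighbours on the other side. Moreover $|X\setminus I_1|\le r+2T\le L$.

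Finally, $|S\cap B_1|<|S|/2$, so $X$ contains a vertex outside $B_1$. That vertex has a neighbour in $S\cap I_1$, so $X$ spans an edge. By Lemma 4, $S$ is cyclic, a contradiction.

The bound on $f(G)$ now follows from Lemma 7. ∎

**Lemma 9.**

1. If $\mu_i\ge\log^3N$, then $\varphi_i\le\mathbb P(Z>c\mu_i)$.
2. If $\mu_i<\log^3N$, then $a_i\ge0$, $\varphi_i\le q_{a_i}\le q$, and $e(G[B_i])=o(N)$.
3. If $\mu_i\ge1$, then $\varphi_i\le(1-c/\sqrt N)q$.

*Proof.* We omit the index $i$.

(1) Let $S$ be typical and satisfy $F$. If $a\ge\mu/2$, then (T2) gives
$$D_{B^*}=D_B+2|S\cap(B^*\setminus B)|>c_0\mu.$$
If $a<\mu/2$, then (3) and (T2) give $D_B>c_0\mu/4$. By (2),
$$D_{B^*}\ge D_B-2\max\{0,-a\}>c_0\mu/5.$$
Since $D_{B^*}$ is distributed as $Z$, the claim follows.

(2) The integer $a$ is nonnegative by (2), and $F$ implies $D_B>0$. Also $e(G[B])\le2\Delta|B\setminus I|=o(N)$.

(3) If $\mu\ge\log^3N$, part 1 gives $\varphi\le q-\mathbb P(Z=1)$, and we apply (5).

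Otherwise $B\subseteq B^*$, so $F$ implies $D_{B^*}>0$. If $a\ge1$, let $Y$ consist of one vertex of $B^*\setminus B$. If $a=0$, let $Y$ be an edge of $G[B]$, which exists by (3). In either case $F$ fails when $D_{B^*}=1$ and $Y\subseteq S$. Apply (5) again. ∎

## 4. Two blocks near the Dirac threshold

**Proposition 10.** Suppose that $N/2<d\le0.6N$ and $s\ge2$. Let $\kappa>0$ be a fixed constant with $rp/(1-p)\ge\kappa$. Then $G$ has no full set, and
$$f(G)\le\max\{1/2,\ 2\Psi(\sqrt\kappa)\}+o(1).$$
If $\kappa>\kappa_0$, then $f(G)\le q-N^{-0.03}$ for large $N$.

*Proof.* Since $m\ge0.4N$, we have $s=2$.

*Step 1: a product inequality.* Let $g:B_1\cup B_2\to[0,1]$, and write $g(B_i)=\sum_{v\in B_i}g(v)$. We claim that
$$\prod_{i=1}^2\bigl(r+a_i+g(B_i)\bigr)\ge\frac{rd}2-\sum_{i=1}^2\ \sum_{uv\in E(G[B_i])}\bigl(1-g(u)-g(v)\bigr).\tag{6}$$

Form $U_i\subseteq B_i$ by keeping each vertex $v$ independently with probability $1-g(v)$. Put $U=U_1\cup U_2$. By regularity,
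$$d\,(|U|-N/2)=e(U)-e(V\setminus U)\le|U_1||U_2|+\sum_i\bigl(e(U_i)-e(B_i\setminus U_i)\bigr).$$
Equivalently,
$$(d-|U_1|)(d-|U_2|)\ge\frac{rd}2-\sum_i\bigl(e(U_i)-e(B_i\setminus U_i)\bigr).$$
Taking expectations proves (6). Note that the two factors in (6) have sum $2d-\mathbb E|U|>0$.

Taking $g$ to be the indicator of $(B_1\setminus I_1)\cup(B_2\setminus I_2)$ gives $(r+\mu_1)(r+\mu_2)\ge rd/2$. Since $1\le r\le d/3$ and $\mu_i\le T$, we get $r(d/6-2T)\le T^2$, and then
$$r=O(N^{0.02}),\qquad\mu_1\mu_2\ge N/5,\qquad\mu_1\ge N^{0.49}/5.\tag{7}$$
So $G$ has no full set. By Berry–Esseen, $q=1/2+O(N^{-0.48})$.

*Step 2: fractional matchings.* Let $\theta=N^{-0.4}$. Consider edge weights $x_e\in[0,\theta]$ on $G[B_i]$ with total weight at most 1 at each vertex, and let $\nu_i$ be the maximum of $\sum_ex_e$. Then $\nu_i\le|B_i\setminus I_i|\le2T$. By linear programming duality, there is $g:B_i\to[0,1]$ with
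$$\nu_i=g(B_i)+\theta\sum_{uv\in E(G[B_i])}\max\{0,1-g(u)-g(v)\}.$$
For these functions the double sum in (6) is at most $4T/\theta=o(N)$. The factors in (6) then have positive sum and positive product, so both are positive. Hence the numbers $y_i=2p(r+a_i+\nu_i)/\sigma$ satisfy
$$y_1,y_2>0,\qquad y_1y_2\ge(1-o(1))\frac{rp}{1-p}\ge\kappa-o(1).\tag{8}$$

*Step 3: linear forests.* We show that, with probability $1-o(1)$,
$$\operatorname{lf}(S\cap B_i)\ge2p\nu_i-o(\sqrt N).\tag{9}$$
We use random layers, a device from work on linear arboricity [1, 5]. Put $J=\lceil N^{0.1}\rceil$, $\pi=p/J$ and $\delta=N^{-0.1}$, and fix optimal weights $x_e$. Assign each vertex of $S\cap B_i$ independently and uniformly to one of the layers $V_1,\dots,V_J$.

Fix $j<J$. An edge $uv$ joins $V_j$ to $V_{j+1}$ with probability $2\pi^2$. Condition on the layers of $u$ and $v$. The weight from either endpoint into the opposite layer has mean at most $\pi+\theta$ and variance at most $\pi\theta$. By Chebyshev's inequality, it exceeds $(1+\delta)\pi$ with probability $O(\theta/(\delta^2\pi))=O(N^{-0.1})$.

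Discard the edges for which this happens at either endpoint, and divide the remaining weights by $(1+\delta)\pi$. This gives a fractional matching between $V_j$ and $V_{j+1}$ of expected weight at least $(1-O(N^{-0.1}))2\pi\nu_i$. The graph between the two layers is bipartite, so it has a matching at least as large as this fractional matching.

The union of these matchings over all $j$ is a linear forest. So $Y=\operatorname{lf}(S\cap B_i)$ satisfies
$$\mathbb EY\ge(1-O(N^{-0.1}))\,2p\nu_i\ge2p\nu_i-O(N^{0.41}).$$

Let $Y_v=\operatorname{lf}((S\cap B_i)\setminus\{v\})$. Then $Y-Y_v$ lies between 0 and the degree of $v$ in any given optimal forest. So $\sum_v(Y-Y_v)^2\le4Y\le8|B_i\setminus I_i|\le16T$. Efron–Stein gives $\operatorname{Var}Y\le16T=o(N)$, which proves (9).

Since $\mathbb ED_{B_i}=-p(r+2a_i)$ and $r=o(\sqrt N)$, Berry–Esseen and (9) give
$$\varphi_i\le\Psi(y_i)+o(1).\tag{10}$$

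*Step 4: optimisation.* For $x\ge0$ put $H(x)=\Psi(\sqrt\kappa e^x)+\Psi(\sqrt\kappa e^{-x})$. The derivative $H'(x)$ has the sign of $\kappa\sinh2x-2x$. This function is strictly convex, vanishes at 0, and tends to infinity. So $H$ decreases on an initial interval, possibly trivial, and then strictly increases to its limit $1/2$. Therefore, whenever $u,v>0$ and $uv\ge\kappa$,
$$\Psi(u)+\Psi(v)\le2\Psi(\sqrt\kappa)\qquad\text{or}\qquad\Psi(u)+\Psi(v)<1/2.\tag{11}$$
Together with (8), (10) and Proposition 8, this gives the first bound on $f(G)$.

Now let $\kappa>\kappa_0$, so that $2\Psi(\sqrt\kappa)<1/2$. It suffices to show that $\varphi_1+\varphi_2\le1/2-N^{-0.02}$ for large $N$. Suppose this fails along a sequence of graphs. Pass to a subsequence on which $\mu_1/\sqrt N$, $y_1$ and $y_2$ converge in $[0,\infty]$.

Suppose first that $\mu_1/\sqrt N\to0$. By Lemma 9(1), (7) and Berry–Esseen, $\varphi_1\le1/2-c\mu_1/\sqrt N$. By Lemma 9(1), (7) and Chebyshev's inequality,
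$$\varphi_2=O(N/\mu_2^2)=O(\mu_1^2/N)=o(\mu_1/\sqrt N).$$
So $\varphi_1+\varphi_2\le1/2-cN^{-0.01}$, a contradiction.

Otherwise Lemma 9(1) gives $\limsup\varphi_i<1/2$ for both $i$. If some $y_i\to\infty$, the corresponding $\varphi_i$ tends to 0. If neither does, their limits are positive with product at least $\kappa$, and (10) and (11) apply. In both cases $\limsup(\varphi_1+\varphi_2)<1/2$, again a contradiction. ∎

## 5. Proof of Theorem 1

Take $p=1/2$. Since $D_X>0$ exactly when $|S\triangle X|<|X|$, we have $q_a=2^{-N}\Lambda(m-a)$. Put
$$f^*=Kq+2^{1-N}\Lambda(\lfloor R/2\rfloor).$$
By Lemma 6 and (1), some graph has $f(G)\ge f^*$. It therefore suffices to prove the following for every $G$:

$(\ast)$ $f(G)\le f^*+N^{-\omega(1)}q$. If $G$ has fewer than $K$ full sets, then $f(G)\le f^*-cq/N$.

By Proposition 8 and Lemma 9, $(\ast)$ holds whenever all but at most $K$ of the $\varphi_i$ are negligible.

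If $m\mid N$, then $s\le K$ and we are done. If $N/2<d\le0.6N$, then $K=1$. In that case either $s\le1$, or Proposition 10 applies with $\kappa=1$, and again we are done.

So assume $d>0.6N$ and $m\nmid N$. Write
$$N=km-\rho\ \text{ with }0<\rho<m,\qquad\ell=\lceil\rho/2\rceil.$$
Then $k\ge3$, $K=k-2$, $s\le k$ and $f^*=(k-2)q+2q_\ell$.

Here $z^2\ge3/2$. By (5) and Lemma 9(1), blocks with $\mu_i\ge\log^3N$ have negligible $\varphi_i$, and we discard them. We may assume that $k-1$ or $k$ blocks remain.

**Claim.** If $A$ is the sum of $a_i$ over any $k-1$ remaining blocks, then $\rho\le2A$.

*Proof.* Work in the complement of $G$, which is $(m-1)$-regular. By Lemma 9(2), the number of its edges leaving $B_i$ is
$$a_i|B_i|+2e(G[B_i])\le a_im+o(N).$$
Put $y=\rho-A$. There are $m-y$ vertices outside the chosen blocks, and each sends at least $y$ edges of the complement into these blocks. So $y(m-y)\le Am+o(N)$.

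If $\rho\ge2A+1$, then $A+1\le y\le m-A-1$, and so $y(m-y)\ge Am+m-(A+1)^2$. This is impossible, because $A=O(\log^3N)$. ∎

In particular $\rho=O(\log^3N)$. If only $k-1$ blocks remain, set $a_k=m$, so that $q_{a_k}=0$. In both cases:

* any $k-1$ of $a_1,\dots,a_k$ have sum at least $\ell$;
* all $k$ have sum at least $\rho$ (when $k$ blocks remain, this holds because they are disjoint);
* $f(G)\le\sum_{i=1}^kq_{a_i}+N^{-\omega(1)}q$.

At least two of the $a_i$ are therefore nonzero. If exactly two are, both are at least $\ell$, so $\sum_iq_{a_i}\le f^*$. If moreover $G$ has fewer than $K$ full sets, some block with $a_i=0$ has $\mu_i\ge1$. Lemma 9(3) then gives the saving required in $(\ast)$.

Now suppose at least three of the $a_i$ are nonzero. Put
$$b_j=2^{-N}\binom N{m-j},\qquad\beta(a)=q-q_a=b_1+\dots+b_a.$$
For $1\le j<m$,
$$\frac{b_j}{b_{j+1}}=\frac{d+j+1}{m-j}\ge k-1-o(1).\tag{12}$$
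In particular $q\le3b_1$. So it suffices to show that
$$E:=f^*-\sum_iq_{a_i}=\sum_i\beta(a_i)-2\beta(\ell)\ \ge\ \frac{b_1}{2m}.$$

If at least four $a_i$ are nonzero, then $k\ge4$. By (12), $\beta(\ell)\le(3/2+o(1))b_1$, so $E\ge(1-o(1))b_1$.

Otherwise let the nonzero values be $a\le a'\le a''$. Since $a+a'\ge\ell$, both $a'$ and $a''$ are at least $\lceil\ell/2\rceil$. Hence
$$E\ge b_1-2\sum_{\lceil\ell/2\rceil<j\le\ell}b_j.$$
The sum is empty for $\ell=1$. By (12), it is at most $(3/8+o(1))b_1$ for $\ell\in\{3,4\}$, and at most $(1/4+o(1))b_1$ for $\ell\ge5$.

This leaves $\ell=2$. If $a''\ge2$, then $E\ge b_1-b_2\ge b_1/3$. If $a=a'=a''=1$, then $\rho\le3$, so $d\ge2m-3$. The equality in (12) gives $b_1/b_2\ge(2m-1)/(m-1)$, and therefore
$$E=b_1-2b_2\ge\frac{b_1}{2m-1}.$$
This proves $(\ast)$ and Theorem 1. ∎

## 6. Proof of Theorem 2

By Theorem 1, a minimiser consists of an independent set $B$ of size $n-1$, joined completely to a set $A$ of size $n+1$ that spans a 2-factor $F$. Let $F^*$ be the 2-factor in the statement.

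For a set $S$, put $a=|S\cap A|$ and $b=|S\cap B|$, and let $u$ be the number of components of $F[S\cap A]$. When $b\ge2$, the set $S$ is cyclic exactly when $F[S\cap A]$ can be partitioned into $b$ paths, that is, when $u\le b\le a$. Only $O(n2^n)$ sets have $b\le1$. So the number of non-cyclic sets is
$$\#\{S:b>a\}+Y(F)+O(n2^n),\qquad\text{where }Y(F)=\#\{S:u>b\}.\tag{13}$$
The first term does not depend on $F$.

For $j\ge1$, the cycle $C_\ell$ has $2\binom\ell{2j}$ proper vertex subsets inducing $j$ components. So the generating function of all its vertex subsets by number of components is
$$P_\ell(x)=(1+\sqrt x)^\ell+(1-\sqrt x)^\ell+x-1.$$
In particular,
$$P_3=1+7x,\qquad P_4=1+13x+2x^2,\qquad P_5=1+21x+10x^2.$$
Let $\zeta=1+\sqrt{10/7}=2.1952\ldots$, which satisfies
$$\frac{7\zeta}{1+7\zeta}=\frac3{1+\zeta}.\tag{14}$$

Put $w_\ell=P_\ell(\zeta)/P_3(\zeta)^{\ell/3}$, and let $w(F)$ be the product of $w_\ell$ over the cycles of $F$. Direct evaluation gives
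$$P_3(\zeta)^{1/3}=2.5389\ldots,\qquad w_3=1,\qquad0.942<w_4<0.943,\qquad0.903<w_5<0.904.$$
For $\ell\ge6$,
$$w_\ell\le\frac{2.482^\ell+1.21}{2.538^\ell}\le0.98^\ell<0.89.$$
Any $F\not\cong F^*$ has a cycle of length at least 6, or at least two cycles that are not triangles. Since $0.943^2<0.89$, we obtain
$$w(F^*)>0.9,\qquad w(F)<0.89\ \text{ for }F\not\cong F^*,\qquad w_\ell\le0.99^\ell\ \text{ for }\ell\ge4.\tag{15}$$

We have $\sum_S\zeta^{u-b}=M_0\,w(F)$, where
$$M_0=(1+1/\zeta)^{n-1}P_3(\zeta)^{(n+1)/3}\ge3^n.$$
Let $\mathbb Q_F$ be the probability measure on sets $S$ proportional to $\zeta^{u-b}$. Then
$$Y(F)=M_0\,w(F)\sum_{j\ge1}\zeta^{-j}\,\mathbb Q_F(u-b=j).\tag{16}$$
Under $\mathbb Q_F$, the variable $b$ has distribution $\operatorname{Bin}(n-1,1/(1+\zeta))$ and is independent of $u$. So $\mathbb Q_F(u-b=j)=O(n^{-1/2})$ uniformly in $F$ and $j$. Hence
$$Y(F)=O\bigl(M_0\,w(F)/\sqrt n\bigr).\tag{17}$$

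Suppose that only $O(1)$ vertices of $F$ lie outside triangles. Each triangle contributes to $u$ an independent Bernoulli variable with mean $7\zeta/(1+7\zeta)$. By (14), $u-b$ has mean $O(1)$. Its variance is $vn+O(1)$ for an absolute constant $v>0$.

Condition on the vertices of $A$ outside triangles and apply the local limit theorem. For each fixed $j$, this shows that $\sqrt n\,\mathbb Q_F(u-b=j)\to\Phi'(0)/\sqrt v$. Dominated convergence in (16) gives
$$Y(F)=(\gamma+o(1))\,M_0\,w(F)/\sqrt n\tag{18}$$
for an absolute constant $\gamma>0$. In particular, (18) holds for $F^*$.

Now let $F$ belong to a minimiser. By (13) and (18), $Y(F)\ge(1-o(1))Y(F^*)$. By (17), $w(F)$ is bounded below by a positive absolute constant. By (15), only $O(1)$ vertices of $F$ lie outside triangles. So (18) applies to $F$, and gives $w(F)\ge(1-o(1))w(F^*)$. By (15), $F\cong F^*$. ∎

## 7. Proof of Theorem 3

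Put $\kappa=rp/(1-p)$. Since $r$ is fixed, $q=1/2+o(1)$. If $s\le1$, Proposition 8 and Lemma 9 give $f(G)\le1/2+o(1)$. Together with Proposition 10, this shows that every $G$ satisfies
$$f(G)\le\max\{1/2,\ 2\Psi(\sqrt\kappa)\}+o(1).$$

A graph with a full set exists by Lemma 6, and it has $f(G)\ge q$ by (1). To attain the other term we use a variant of the star construction in the concluding remarks of [4].

Let $g=\lceil\sqrt{rd/2}\,\rceil$. Take a complete bipartite graph with sides $I,J$ of size $d-g$, and a further set $W$ of $2g-r$ vertices. The number $g^2-rd/2$ is an integer in $[0,2g]$. Place that many edges inside $W$, with degrees differing by at most one.

The remaining demands $d-\deg_W(v)$, for $v\in W$, differ by at most one and sum to $2(d-g)g$. List $W$ cyclically, starting with the larger demands. Join successive vertices of $I\cup J$ to successive runs of $g$ vertices of this list. The resulting graph is $d$-regular.

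Both $D_I$ and $D_J$ have mean $-p(2g-r)=-(\sqrt\kappa+o(1))\sigma$. By (1) and Berry–Esseen, $f(G)\ge2\Psi(\sqrt\kappa)-o(1)$. This proves the limit formula.

Suppose $p>p_r$, that is, $\kappa>\kappa_0$. A graph with no full set has $f(G)<q$. This follows from Proposition 8 and Lemma 9(3) if $s\le1$, and from Proposition 10 otherwise. So such a graph is not a minimiser.

Suppose $p<p_r$, so that $2\Psi(\sqrt\kappa)>1/2$. A graph with a full set has $s=1$ by Proposition 10, and hence $f(G)\le1/2+o(1)$. So it is not a minimiser. ∎
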